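\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ord}{ord}
\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\Z}{\mathbb Z}
\newcommand{\nm}{\mathrm n}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\begin{document}
\title[The optimal rate of almost Cohen-Macaulayness]{The optimal rate of almost Cohen-Macaulayness in a mixed characteristic analogue of the perfection}
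\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13A35, 13B22, 13D22, 14G45}
\keywords{Almost mathematics, Cohen-Macaulay ring, Jacobian theorem, Perfectoid ring, Root closure}

\begin{abstract}
Ishizuka and Shimomoto obtained an almost Cohen-Macaulay algebra over a complete normal local domain of mixed characteristic by adjoining all $p$-power roots of a set of generators. We prove a finite level form of their theorem, without normality: once $p^j$-th roots are adjoined, relations on parameters are killed by elements of valuation $O(1/j)$. This rate is optimal, although the rate in characteristic $p$ is $p^{-j}$. For general generators we determine exactly which relations have rate $1/j$, and for a regular generic fiber we recover the rate $p^{-j}$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout, $p$ is a prime and rings are commutative. Let $R$ be a complete Noetherian local domain of characteristic $p$ with perfect residue field, finite over a power series subring $A$. Its perfect closure is almost Cohen-Macaulay \cite{RSS}, for a reason that is visible at every finite stage. Multiplication by some nonzero $c\in A$ on $R$ factors through a free $A$-module, so multiplication by $c^{1/p^j}$ on $R^{1/p^j}$ factors through a free $A^{1/p^j}$-module. Hence relations on parameters are killed in $R^{1/p^j}$ by an element of valuation $O(p^{-j})$.

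Following Roberts \cite{Ro}, Ishizuka and Shimomoto \cite{IS} transferred this construction to mixed characteristic. Let $(R,\m,k)$ now be a complete Noetherian local domain of mixed characteristic, with perfect residue field and of dimension $d\ge2$. Let $x_1=p,x_2,\dots,x_n$ be nonzero generators of $\m$ whose first $d$ members are a system of parameters, and choose compatible $p$-power roots of them in $R^+$. Put
\[
A=W(k)[[x_2,\dots,x_d]],\quad A_j=A[x_1^{1/p^j},\dots,x_d^{1/p^j}],\quad R_j=R[x_1^{1/p^j},\dots,x_n^{1/p^j}].
\]
There are three natural closures of $R_j$:
\[
C(R_j)\subseteq\wt R_j\subseteq R_j^{\nm},
\]
the $p$-root closure in $R_j[1/p]$, the integral closure in $R_j[1/p]$, and the normalization. We write $T_j$ for any one of them, and use the index $\infty$ for unions over $j$. The main theorem of \cite{IS} says that $\wh{\wt R}_\infty$ is a perfectoid domain and that $\wh R_\infty\to\wh{\wt R}_\infty$ is $(p)^{1/p^\infty}$-almost surjective. If $R$ is normal, it says moreover that $\wh{C(R_\infty)}$ and $\wh{\wt R}_\infty$ are $(pg)^{1/p^\infty}$-almost flat and almost faithful over $A$ for some $g\in\wh R_\infty$.

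We ask what happens before passing to the limit. Fix a real valuation $v$ on $R^+$, nonnegative on $R^+$ and positive on $\m$, with $v(p)=1$. Let $E$ be an $A$-module of finite length, let $q\ge1$, and let $\eta$ be a class in $\Tor_q^A(R,E)$ or $\Tor^A_q(T_i,E)$. A relation on a system of parameters of $A$ is an example. Define
\[
\varepsilon_j(\eta)=\inf\{v(g)\mid g\in T_j,\ g\eta=0\text{ in }\Tor_q^A(T_j,E)\}.
\]
Call the generators \emph{independent} if $[\Frac R_{j+1}:\Frac R_j]=p^n$ for all large $j$. This holds whenever any two of them generate an ideal of height two (Remark \ref{independent}).

\begin{maintheorem}
With the notation above, and with no normality assumption, there is $h\in A\setminus pA$ such that the following hold.
\begin{enumerate}
\item There are $g_j\in A_j$ with $\lim_j j\,v(g_j)=5v(h)$ such that, for all large $j$, all $i\le j/2$ and all $N\ge1$, the map
\[
T_i/p^NT_i\xrightarrow{\ g_j^N\ }T_j/p^NT_j
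\]
factors through a finite free $A_i/p^NA_i$-module. In particular $\varepsilon_j(\eta)=O(1/j)$ for every $\eta$.
\item There is $g\in\wh A_\infty$, with compatible $p$-power roots and with $g\equiv h\bmod p$, such that $\wh T_\infty$ is $(pg)^{1/p^\infty}$-almost flat and almost faithful over $A$, hence almost Cohen-Macaulay. Moreover $T_\infty[1/ph]$ is a union of finite \'etale $A[1/ph]$-algebras.
\item Suppose that the generators are independent and $T_j=\wt R_j$. If $\eta$ is $(p)^{1/p^\infty}$-almost zero in $\Tor_q^A(\wt R_\infty,E)$, then $\varepsilon_j(\eta)=o(1/j)$. Otherwise there are constants $c,C>0$ with
\[
c/j\le\varepsilon_j(\eta)\le C/j\qquad\text{for all large }j.
\]
\item For every odd $p$ there are a factorial $R$, a system of parameters $p,x_2,\dots,x_d$ and $\eta\in\Tor_1^A(R,k)$ such that $\liminf_j j\,\varepsilon_j(\eta)>0$ for every choice of the remaining generators, of the roots, and of the closure $T_j$.
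\item If $R[1/p]$ is regular and $\eta\in\Tor_q^A(R,E)$, then $p^{C/p^j}\eta=0$ in $\Tor_q^A(T_j,E)$ for some integer $C$ and all large $j$.
\end{enumerate}
\end{maintheorem}

Thus the almost Cohen-Macaulay property holds at a logarithmic rate in the degree of the extension, and in general no choice of generators does better. Part (2) removes normality from the theorem of \cite{IS} and extends it to the normalization. For $p=2$ the rate in (1) is also optimal (Remark \ref{two}). The example in (4) answers two questions of \cite{IS} in the negative (Remark \ref{questions}). We do not determine the exact rate of almost zero classes in general (Question \ref{open}).

The related results that we know concern infinite extensions and give no rate. They include the theorems of Andr\'e \cite{An}, Bhatt's theorem on $R^+$ \cite{Bh2}, and the results on perfectoidizations in \cite{CLM,BMP,IN}. An argument of Bhatt and a referee, recorded in \cite[Section 6]{IS}, avoids normality, but for a variant in which the roots are adjoined by a tensor product. Exponential estimates for coverings that are \'etale away from $p$ go back to Tate \cite{Ta}.

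The proof of (1) uses Noetherian rings and Witt vectors, and no form of almost purity. Several ingredients are borrowed. The approximation lemma is due to Scholze \cite{Sch} and Kedlaya--Liu \cite{KL}; we keep track of its level. The use of tubes comes from Andr\'e's flatness lemma \cite{An}, and the passage to a complete intersection from Ma's note \cite{Ma}. Step 3 of Proposition \ref{factor} is modeled on Bhatt's quantitative Riemann extension theorem \cite{Bh1}. The Jacobian theorem of Lipman and Sathaye replaces the perfectoid description of rational subsets. For the lower bound we translate $\operatorname{Spec}R$ by a vector divisible by $p^{Cj}$. This forces an annihilator at level $j$ to be small on a whole ball.

\subsection*{Notation}
\begin{itemize}
\item A hat denotes $p$-adic completion. Let $Q$ be the kernel of $S=W(k)[[t_2,\dots,t_n]]\to R$, $t_l\mapsto x_l$. Put $t_1=p$, $r=n-d$ and $S_j=S[t_1^{1/p^j},\dots,t_n^{1/p^j}]$. We view $A_j$ as a subring of $S_j$; both are regular local rings.
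\item A \emph{point} of a ring $D$ is a homomorphism $y\colon D\to V$, where $V$ is a complete rank one valuation ring of mixed characteristic $(0,p)$ with algebraically closed fraction field. We write $v_y(f)\in[0,\infty]$ for the valuation of $y(f)$, with $v_y(p)=1$, and $v_y(I)=\inf_{f\in I}v_y(f)$. Points extend to integral extensions and to $p$-adic completions.
\item An $A$-algebra $B$ is \emph{$(f)^{1/p^\infty}$-almost flat} if all $f^{1/p^j}$ kill $\Tor_q^A(B,E)$ for all $q\ge1$ and all $A$-modules $E$. It is \emph{almost faithful} if they do not all kill $B\otimes_AE$ when $E\ne0$.
\item If $B$ is $p$-torsion-free and $p^NE=0$, we identify $\Tor_q^A(B,E)$ with $\Tor_q^{A/p^N}(B/p^N,E)$.
\end{itemize}

\section{Preliminary Lemmas}

\begin{lemma}\label{val}
Let $D$ be a $p$-torsion-free ring.
\begin{enumerate}
\item Suppose $D$ is Noetherian. If $z\in D[1/p]$ and $v_y(z)\ge0$ at every point, then $z$ is integral over $D$. If an ideal $I$ contains a power of $p$, and $z\in D$ has $v_y(z)\ge v_y(I)$ at every point, then $z\in\overline I$.
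\item Suppose $D$ is $p$-root closed in $D[1/p]$ and contains a $p$-power root $\varpi$ of $p$. If $z\in D[1/p]$ is integral over $D$, then $\varpi z\in D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the valuative criterion, since only discrete valuations with $0<v(p)<\infty$ need to be tested. In (2), one power of $p$ multiplies $D[z]$ into $D$, so $(\varpi z)^{p^\mu}\in D$ for large $\mu$.
\end{proof}

A $p$-torsion-free perfectoid ring $B$ is $p$-root closed in $B[1/p]$ \cite[\S2.1]{CS}. We use the following two theorems.

\begin{theorem}[Lipman--Sathaye \cite{LS}]\label{LS}
Let $D_0$ be an excellent regular domain and let $D=D_0[a_1/b_1,\dots,a_\nu/b_\nu]$ with $a_l,b_l\in D_0$. Then $b_1\cdots b_\nu$ multiplies the normalization of $D$ into $D$. If $D_0$ is local of dimension $n$, then $\overline{I^n}\subseteq I$ for every ideal $I\subseteq D_0$.
\end{theorem}

The first assertion is the Jacobian theorem for the relations $b_lz_l-a_l$.

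\begin{theorem}[Andr\'e; {\cite[Theorem 7.14]{BS}}]\label{andre}
Every perfectoid ring $B$ has a $p$-completely faithfully flat map to a perfectoid ring $B'$ in which every monic polynomial splits.
\end{theorem}

If $B$ is $p$-torsion-free, so is $B'$. Every point of $B$ extends to $B'$ after enlarging $V$ \cite[\S2.2]{CS}.

The next lemma is the approximation lemma of \cite[Corollary 6.7]{Sch} and \cite[\S3.6]{KL}. What matters here is that accuracy $M$ costs only $M$ levels.

\begin{lemma}\label{approx}
Let $f\in S_i$ and $1\le M\le p^b$. There is $\phi\in S_{i+M+b}$ such that $\phi^{p^b}\equiv f\bmod p$ and, at every point $y$,
\[
\min\{p^bv_y(\phi),M\}=\min\{v_y(f),M\}.
\]
If $f\in A_i$, we may take $\phi\in A_{i+M+b}$.
\end{lemma}

\begin{proof}
Let $S_j^\flat=k[[t_1^{1/p^j},\dots,t_n^{1/p^j}]]$, where $t_1$ is now a variable. Then $S_j^\flat/t_1=S_j/p$, and the union $S_\infty^\flat$ is perfect. So there is a homomorphism $\theta\colon W(S_\infty^\flat)\to\wh S_\infty$ with $\theta([a])=a^\sharp$ and $t_1^\sharp=p$. The standard Frobenius lift maps $W(k)[[t_1^{1/p^i},\dots,t_n^{1/p^i}]]$ into $W(S_i^\flat)$, so $f=\theta(u_0)$ for some $u_0\in W(S_i^\flat)$. Given $u_\mu\in W(S_{i+\mu}^\flat)$, write
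\[
u_\mu=[f_\mu]+pu_\mu',\qquad f_\mu\in S_{i+\mu}^\flat,\quad u_\mu'\in W(S_{i+\mu+1}^\flat),
\]
and set $u_{\mu+1}=[f_\mu]+[t_1]u_\mu'$. Then $\theta(u_\mu)=f$ for all $\mu$.

Fix a point $y$ and extend it to $\wh S_\infty$. For $u=\sum p^m[a_m]$ put $w(u)=\inf_mv_y(a_m^\sharp)$. By homogeneity of Witt addition, $w(u+u')\ge\min\{w(u),w(u')\}$. We have $v_y(f-f_\mu^\sharp)\ge1+w(u_\mu)$, and therefore
\[
w(u_{\mu+1})\ge\min\{v_y(f_\mu^\sharp),1+w(u_\mu)\}\ge\min\{v_y(f),1+w(u_\mu)\}.
\]
By induction $w(u_M)\ge\min\{v_y(f),M\}$. It follows that $\min\{v_y(f_M^\sharp),M\}=\min\{v_y(f),M\}$.

Let $\phi\in S_{i+M+b}$ be congruent to $(f_M^{1/p^b})^\sharp$ modulo $p$. Since $M/p^b\le1$, it has the required properties. The same proof works for $A$.
\end{proof}

\begin{lemma}\label{detect}
Let $B$ be a $p$-torsion-free perfectoid $S_\infty$-algebra. Let $\fa\subseteq B$ be an ideal that contains $p^N$ but not all $p^{1/p^\mu}$, and let $\fb\subseteq S_\infty$ be its contraction. Then there is a point $y$ of $S_\infty$ with $v_y(\fb)>0$, and $y$ kills the kernel of $S_\infty\to B$.
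\end{lemma}

\begin{proof}
The functions $v_y$ form a compact subset of $[0,\infty]^{S_\infty}$. Suppose that $v_y(\fb)=0$ for all $y$, and let $\delta=p^{-\mu}$. Then $p^N$ and finitely many other elements of $\fb$ generate an ideal $I$ of some $S_j$, $j\ge\mu$, with $v_y(I)<\delta$ at every point. So $p^\delta\in\overline I$, and $p^{n\delta}\in I$ by Theorem \ref{LS}. As $\mu$ is arbitrary, this contradicts the hypothesis.

Now let $v_y(\fb)>0$, and suppose that $f$ maps to zero in $B$ but $y(f)\neq0$. Apply Lemma \ref{approx} with $M=p^b$. By Lemma \ref{val}, the image of $\phi$ lies in $p^{1-1/p}B$, so $\phi^{2N}\in\fb$. But $v_y(\phi)=v_y(f)/p^b$ for large $b$, which tends to zero.
\end{proof}

\section{Tubes and Factorization through Free Modules}

\begin{construction}\label{tube}
Let $f_1,\dots,f_\nu\in S$, let $M+1\le p^b$, and put $j=M+b+1$ and $\varpi=p^{1/p^b}$. Choose $\phi_l\in S_j$ by applying Lemma \ref{approx} to $f_l$ with accuracy $M+1$. The \emph{tube} of $f_1,\dots,f_\nu$ is
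\[
U=S_j[\phi_1/\varpi^M,\dots,\phi_\nu/\varpi^M].
\]
A point of $S_j$ extends to $U$ exactly when $v_y(f_l)\ge M$ for all $l$.
\end{construction}

\begin{lemma}\label{tubeprop}
\begin{enumerate}
\item Let $B$ be a $p$-torsion-free $S_j$-algebra, $p$-root closed in $B[1/p]$, in which all $f_l$ vanish. Then $S_j\to B$ extends to $U$.
\item If $\nu=r$ and $t_1,\dots,t_d,f_1,\dots,f_r$ is a system of parameters of $S$, then $U/p^N$ is free over $A_j/p^N$ for all positive $N\in p^{-j}\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): By Lemma \ref{val}(1), $\phi_l/\varpi^{M+1}$ is integral over the image of $S_j$ in $B$. Now use Lemma \ref{val}(2).

(2): Put $\pi=p^{1/p^j}$. Since $\phi_l^{p^b}\equiv f_l\bmod p$, the sequence $\pi,t_2,\dots,t_d,\phi_1,\dots,\phi_r$ is a system of parameters of $S_j$. Hence $U=S_j[z_1,\dots,z_r]/(\varpi^Mz_l-\phi_l)$, and $U/\pi$ is a polynomial ring over $S_j/(\pi,\phi_1,\dots,\phi_r)$. The latter is a maximal Cohen-Macaulay module over the regular ring $A_j/\pi$, so it is free. As $U$ is $\pi$-torsion-free, a basis of $U/\pi$ lifts to a basis of $U/p^N$.
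\end{proof}

For $d<l\le n$ let $F_l\in A[t]$ be the minimal polynomial of $x_l$. It is congruent to a power of $t$ modulo $\m_A$. The resultant $\Delta_l$ of $F_l$ and $tF_l'$ is nonzero. Define $h$ by
\[
x_2\cdots x_d\,\Delta_{d+1}\cdots\Delta_n=p^eh,\qquad h\in A\setminus pA.
\]
The ring
\[
Y_i=A_i[t_{d+1}^{1/p^i},\dots,t_n^{1/p^i}]/(F_{d+1}(t_{d+1}),\dots,F_n(t_n))
\]
surjects onto $R_i$, and it is finite \'etale over $A_i$ after inverting $ph$. Therefore
\begin{equation}\label{etale}
R_i[1/ph]=R_i^{\nm}[1/ph]\ \text{ is a direct factor of }\ Y_i[1/ph].
\end{equation}
For a large integer $j$ put
\begin{equation}\label{param}
b=\lfloor j/4\rfloor,\qquad M=j-b-1,\qquad L=\lfloor j/5\rfloor,\qquad\varpi=p^{1/p^b}.
\end{equation}
Here ``large'' means that $M+1\le p^b$, $M>2(L+e)$ and $M\ge L+e+j/2+2$. Let $U$ be the tube of the $F_l(t_l)$. Let $\psi\in A_j$ be given by Lemma \ref{approx} for $h$ with accuracy $M+1$, and put $J=\varpi^{rM+L}$. Note that $v(\varpi J)\le nj/p^b$.

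\begin{proposition}\label{factor}
Let $i\le j/2$, let $N\in p^{-i}\Z$ be positive, and let $m$ be an integer with $Lm\ge Np^b$. For every $a\in(\psi,\varpi^L)^mA_j$, the map
\[
T_i/p^N\xrightarrow{\ \varpi Ja\ }T_j/p^N
\]
factors through a finite free $A_i/p^N$-module.
\end{proposition}

\begin{proof}
\emph{Step 1: the part of the tube where $h$ is not small.} Put $U'=U[\varpi^L/\psi]$. By Theorem \ref{LS}, $\varpi^{rM}\psi$ multiplies the normalization of $U'$ into $U'$, and hence so does its multiple $J$. Let $D$ be the $p$-adic completion of that normalization. By excellence $D$ is a normal Noetherian ring, finite over $\wh{U'}$, and $JD\subseteq\wh{U'}$.

At every point of $D$ we have $v_y(F_l(t_l))\ge M$ and $v_y(h)\le L$. The element $h$ is a unit in $D[1/p]$. Indeed, a prime containing $h$ but not $p$ would give a point with $y(h)=0$, because $p$ lies in the Jacobson radical. Lemma \ref{val}(1) now gives
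\[
F_l(t_l)\in p^MD,\qquad p^L\in hD.
\]

\emph{Step 2: a retraction.} We have $p^{L+e}\in\Delta_lD\subseteq(F_l(t_l),t_lF_l'(t_l))D$. Since $M>L+e$, the element $t_lF_l'(t_l)$ divides $p^{L+e}$. Since $M>2(L+e)$, Hensel's lemma gives
\[
u_l\in\frac{F_l(t_l)}{t_lF_l'(t_l)}D\subseteq p^{i+2}D\qquad\text{with}\qquad F_l(t_l(1+u_l))=0.
\]
The binomial series for $(1+u_l)^{1/p^i}$ converges in $D$. So there is an $A_i$-algebra map
\[
\rho\colon Y_i\to D,\qquad t_l^{1/p^i}\mapsto t_l^{1/p^i}(1+u_l)^{1/p^i}.
\]
Let $\iota\colon R_i^{\nm}\to Y_i[1/ph]$ be the $A_i$-linear inclusion into the factor \eqref{etale}. Its values are integral over $A_i$. Hence $\rho\iota\colon R_i^{\nm}\to D[1/p]$ takes values in $D$, and $J\rho\iota$ takes values in $\wh{U'}$.

\emph{Step 3: return to the whole tube.} Since $h\notin pA$, the element $\psi$ is a non-zero-divisor on $A_j/p^N$. By Lemma \ref{tubeprop}(2), $U/p^N$ therefore embeds in $U[1/\psi]/p^N$. The product
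\[
\psi^\mu\varpi^{L(m-\mu)}\cdot(\varpi^L/\psi)^\lambda
\]
lies in $U$ if $\lambda\le\mu$, and in $p^NU[1/\psi]$ otherwise. Thus $aU'\subseteq U+p^NU[1/\psi]$. Consequently the composite
\[
R_i^{\nm}\xrightarrow{\ aJ\rho\iota\ }\wh{U'}\longrightarrow U[1/\psi]/p^N
\]
is an $A_i$-linear map $\alpha\colon R_i^{\nm}\to U/p^N$. Its target is free over $A_i/p^N$, and its image lies in a finite free summand.

\emph{Step 4: evaluation.} Lemma \ref{tubeprop}(1) gives $\ev\colon U\to C(R_j)$. We claim that
\begin{equation}\label{congr}
\ev(\alpha(z))\equiv Jaz\mod p^NR_j^{\nm}\qquad(z\in R_i^{\nm}).
\end{equation}
It suffices to check this in the completion $\mathcal O$ of $R_j^{\nm}$ at a height one prime containing $p$. That prime contracts to $p^{1/p^j}A_j$, so $\psi$ is a unit in $\mathcal O$. Hence $\ev$ extends to $U[1/\psi]$, to $\wh{U'}$, and to $D$, with values in $\mathcal O$. It kills $F_l(t_l)$, hence $u_l$. So $\ev\circ\rho$ is the projection $Y_i\to R_i$, and $\ev(\rho\iota(z))=z$. This proves \eqref{congr}.

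If $T_j\neq R_j^{\nm}$ and $z\in T_i$, the difference in \eqref{congr} lies in $R_j[1/p]$, hence in $p^N\wt R_j$. Since $\varpi\wt R_j\subseteq C(R_j)$, in all three cases $\varpi\,\ev\circ\alpha$ induces the map in the statement.
\end{proof}

\section{Translation of Points and Lower Bounds}

\begin{construction}\label{lower}
Let $O\subseteq R^+$ be a module-finite extension of $A$ and let $\xi_1,\dots,\xi_m\in O$ be nonzero. Put
\[
O_j=O[s_1,\dots,s_m]/(s_1^{p^j}-\xi_1,\dots,s_m^{p^j}-\xi_m),
\]
and let $\wt O_j$ be the integral closure of $O_j$ in $O_j[1/p]$. Let $E$ have finite length, with $p^NE=0$, and let $\eta\in\Tor_q^A(O,E)$. Let $B$ be a $p$-torsion-free perfectoid $O$-algebra and let $\fa\subseteq B$ be the annihilator of the image of $\eta$ in $\Tor_q^A(B,E)$. Finally, let $y\colon B\to V$ be a point with $v_y(\fa)>0$. As $\fa$ contains a power of $\m_A$, the number $\kappa=v_y(\m_A)$ lies in $(0,1]$. We fix generators $w_1,\dots,w_\nu$ of the $A$-algebra $O$.
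\end{construction}

\begin{lemma}\label{conductor}
There is an integer $c_0\ge0$ with $p^{mj+c_0}\wt O_j\subseteq O_j$ for all $j$.
\end{lemma}

\begin{proof}
Write $z\in\wt O_j$ as $\sum z_as^a$, with $0\le a_l<p^j$ and $z_a\in O[1/p]$. Put $\xi=\prod\xi_l$. The trace of $z\prod s_l^{p^j-a_l}$ is $p^{mj}\xi z_a$, and it is integral over $O$. So $p^{mj}z_a$ lies in $O[1/p]\cap\xi^{-1}O^{\nm}$, a finite $O$-module independent of $j$.
\end{proof}

\begin{lemma}\label{translate}
Put $c=mj+c_0$ and $M=pc+N$. Suppose that $g\in\wt O_j$ kills $\eta$ in $\Tor_q^A(\wt O_j,E)$. Then $v_{y'}(g)\ge v_y(\fa)$ for every point $y'\colon\wt O_j\to V$ with $y'\equiv y\bmod p^M$ on $O$.
\end{lemma}

\begin{proof}
Write $O=P/I$ with $P=A[X_1,\dots,X_\nu]$ and $X_\mu\mapsto w_\mu$. Lift the $\xi_l$ to $P$ and form the corresponding algebra $P_j$, so that $O_j=P_j/IP_j$.

Let $B_1$ be the perfectoid ring $B[\tau_l^{1/p^\infty},\tau_\mu'^{\,1/p^\infty}]^\wedge$, with variables indexed by $2\le l\le d$ and $1\le\mu\le\nu$. Taylor's formula defines a homomorphism
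\[
\sigma\colon P\to B_1,\qquad x_l\mapsto x_l+p^M\tau_l,\quad X_\mu\mapsto w_\mu+p^M\tau_\mu',
\]
which is congruent to the natural map modulo $p^M$. The points $y,y'$ agree on $W(k)$ and are $\m_A$-adically continuous on $A$. So we can extend $y$ to $B_1$ in such a way that $y\sigma=y'$ on $P$. Take $B_1\to B'$ as in Theorem \ref{andre} and extend $y$ to $B'$. Since monic polynomials split in $B'$, we can extend $\sigma$ to $P_j\to B'$, still with $y\sigma=y'$.

For $z\in\wt O_j$ choose a lift $\tilde z\in P_j$ of $p^cz$, and put $\sigma'(z)=p^{-c}\sigma(\tilde z)$. We have $\sigma(IP_j)\subseteq p^MB'$. Hence, modulo $p^NB'$, the element $\sigma'(z)$ is independent of the lift, $\sigma'$ is additive and multiplicative, $\sigma'(z)^p\equiv\sigma'(z^p)$, and $\sigma'(z)\equiv z$ for $z\in O$.

If all values of $\sigma'$ lie in $p^{-s}B'$ with $s>0$, then so do their $p$-th powers. By root closedness they lie in $p^{-s/p}B'$. Starting from $s=c$, we find that they lie in the ring
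\[
B''=\{u\in B'[1/p]\mid p^\delta u\in B'\text{ for all }\delta\in\Z[1/p]_{>0}\}.
\]
So $\sigma'$ induces an $O$-algebra map $\wt O_j/p^N\to B''/p^N$. The composite
\[
O/p^N\xrightarrow{\ g\ }\wt O_j/p^N\xrightarrow{\ \sigma'\ }B''/p^N\xrightarrow{\ p^\delta\ }B'/p^N
\]
kills $\eta$, and it is multiplication by $p^\delta\sigma'(g)$. Since $B'/p^N$ is flat over $B/p^N$, the annihilator of $\eta$ in $B'$ is $\fa B'$. Thus $p^\delta\sigma'(g)\in\fa B'$. As $y(\sigma'(g))=y'(g)$, we get $\delta+v_{y'}(g)\ge v_y(\fa)$ for every $\delta>0$.
\end{proof}

The next lemma says that an element of small valuation cannot be small on a whole ball. It uses Izumi's theorem in the form due to Rees \cite{Re}: any two divisorial valuations centered at the maximal ideal of a complete Noetherian local domain bound each other up to a constant factor.

\begin{lemma}\label{spread}
There is a constant $C$ with the following property. For every nonzero $g\in R^+$ and every integer $M\ge1$, some point $y'\colon R^+\to V$ satisfies $y'\equiv y\bmod p^M$ on $O$ and $v_{y'}(g)\le CMv(g)$.
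\end{lemma}

\begin{proof}
Put $\delta=[\Frac O:\Frac A]$. Let $X^\mu+a_1X^{\mu-1}+\dots+a_\mu$ be the minimal polynomial of $g$ over $\Frac O$. Its coefficients lie in $O^{\nm}$, and $v(a_\lambda)\le\lambda v(g)$ for some $\lambda$. Let $a\in A$ be the norm of $a_\lambda$.

Let $w$ range over the extensions to $\Frac O$ of the $\m_A$-adic order $\ord$. The characteristic polynomial of $a_\lambda$ over $A$ shows that $v(a_\lambda)\ge v(\m_A)\min_ww(a_\lambda)$. Also $\ord(a)\le\delta\max_ww(a_\lambda)$. By Izumi's theorem for $O^{\nm}$,
\[
\ord(a)\le C_1\lambda v(g),
\]
with $C_1$ independent of $g$.

Expand $a$ around the point $y$ as $\sum_\beta c_\beta(x-y(x))^\beta$ with $c_\beta\in V$. We also write $v_y$ for the valuation of $V$. The Gauss valuation of radius $|p|^\kappa$ is unchanged by this change of center. Hence $\min_\beta(v_y(c_\beta)+\kappa|\beta|)\le\ord(a)$, and so
\[
\min_\beta(v_y(c_\beta)+\delta M|\beta|)\le\delta M\ord(a)/\kappa.
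\]
The residue field of $V$ is infinite, so the last Gauss valuation is attained. We obtain a point $y_1\colon A\to V$ with $y_1\equiv y\bmod p^{\delta M}$ and $v_{y_1}(a)\le\delta M\ord(a)/\kappa$. Extend $y_1$ to $R^+$.

Let $\gamma_1,\dots,\gamma_\delta\in\operatorname{Aut}(R^+/A)$ represent the embeddings of $O$ in $R^+$. The polynomial $\prod_\iota(X-\sum_lu_l\gamma_\iota w_l)$ lies in $A[X,u]$ and vanishes at $X=\sum u_lw_l$. Comparing its images under $y$ and $y_1$ gives
\[
\prod_\iota\sum_lu_l\bigl(y(w_l)-y_1(\gamma_\iota w_l)\bigr)\equiv0\mod p^{\delta M}V[u].
\]
By Gauss's lemma one factor is divisible by $p^M$. For that index, $y_2=y_1\gamma_\iota$ is congruent to $y$ modulo $p^M$ on $O$, and $v_{y_2}(a_\lambda)\le v_{y_1}(a)$.

Finally, $\pm a_\lambda$ is the $\lambda$-th elementary symmetric function of the conjugates of $g$. So some $\gamma\in\operatorname{Aut}(R^+/O)$ has $v_{y_2}(\gamma g)\le v_{y_2}(a_\lambda)/\lambda$. Take $y'=y_2\gamma$ and $C=\delta C_1/\kappa$.
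\end{proof}

\begin{proposition}\label{bound}
In Construction \ref{lower} there is $c>0$ with the following property. If $j\ge1$, if $g\in\wt O_j$ kills $\eta$, and if $\pr\colon\wt O_j\to R^+$ is an $O$-algebra map, then $v(\pr(g))\ge c/j$.
\end{proposition}

\begin{proof}
We may assume $\pr(g)\ne0$. Apply Lemma \ref{spread} to $\pr(g)$ with $M=p(mj+c_0)+N$, and then Lemma \ref{translate} to $y'\circ\pr$. This gives $v_y(\fa)\le CMv(\pr(g))$.
\end{proof}

\section{Proof of the Main Theorem}

\begin{proof}[Proof of the Main Theorem (1)]
Put $g_j=\varpi J\psi^m$ with $m=\lceil p^b/L\rceil$. Proposition \ref{factor} with $a=\psi^{mN}$ gives the factorization of $g_j^N$. For large $j$ we have $v(\psi)=v(h)/p^b$, so
\[
v(g_j)=v(h)/L+O(j/p^b).
\]
Hence $jv(g_j)\to5v(h)$. A free $A_i/p^N$-module is free over $A/p^N$, so $g_j^N$ kills $\eta$ when $p^NE=0$.
\end{proof}

\begin{proof}[Proof of the Main Theorem (2)]
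Let $\mathfrak J\subseteq\wh A_\infty$ be the ideal of elements vanishing at every point where $h$ vanishes. By \cite[Theorem 7.4]{BS}, the universal map from $\wh A_\infty/h$ to a perfectoid ring $B_0$ is surjective. So $\wh A_\infty^\flat\to B_0^\flat$ is surjective. Lift $h\bmod p$ to $\wh A_\infty^\flat$. Its image in $B_0^\flat$ is divisible by $p^\flat$, so we can change the lift by a multiple of $p^\flat$ to an element $g^\flat$ of the kernel. Then $g=(g^\flat)^\sharp$ is congruent to $h$ modulo $p$, and all its roots $g^{1/p^\mu}$ lie in $\mathfrak J$.

We show that $p^\delta\mathfrak J$ kills $\Tor_q^A(T_\infty,E)$ for all $\delta>0$ and $q\ge1$, whenever $p^NE=0$. Let $a\in\mathfrak J$ and choose $a'\in A_\mu$ with $a'\equiv a\bmod p^{N+1}$. By Lemma \ref{val}(1), $a'/p^{N+1}$ is integral over the $p$-torsion-free ring $A_\mu/h$. An integral equation of degree $\nu$ shows that
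\[
v_y(h)\ge\nu(N+1)\ \Longrightarrow\ v_y(a')\ge N+1.
\]
Take $j$ large in \eqref{param} and put $m=\lceil Np^b/L\rceil$. Then $L\ge\nu(N+1)$ and $(m+1)L/p^b\le N+1$. Every point of $A_j[\psi/\varpi^L]$ has $v_y(h)\ge L$, so $a'/\varpi^{L(m+1)}$ is integral over that ring. By Theorem \ref{LS},
\[
a'\in\varpi^{Lm}A_j[\psi/\varpi^L]\cap A_j=(\psi,\varpi^L)^m.
\]
The equality holds because $\varpi^L,\psi$ is a regular sequence. By Proposition \ref{factor}, $\varpi Ja$ kills the image of $\Tor_q^A(T_i,E)$ for $i\le j/2$. Letting $j\to\infty$ proves the claim.

Now let $E$ be any finitely generated $A$-module. It is a perfect complex and has bounded $p$-power torsion. So $\wh T_\infty\otimes^L_AE$ is the derived limit of the $T_\infty\otimes_A^LE/p^NE$. Thus $\Tor_q^A(\wh T_\infty,E)$ is an extension of $\lim_N\Tor_q^A(T_\infty,E/p^NE)$ by $\lim^1_N\Tor_{q+1}^A(T_\infty,E/p^NE)$. Both are $(pg)^{1/p^\infty}$-almost zero for $q\ge1$. Passing to colimits in $E$ gives almost flatness.

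Take a monomial valuation on $A$ giving $x_2,\dots,x_d$ a small positive value. It defines a point $y$ of $\wh T_\infty$ with $v_y(\m_A)>0$ and $v_y(h)<1$. Then $v_y(g)=v_y(h)$ is finite, so $\wh T_\infty/\m_A\wh T_\infty$ is not almost zero. A nonzero module $E$ contains some $A/I$ with $I\subseteq\m_A$, and $\wh T_\infty/I\wh T_\infty\to\wh T_\infty\otimes_AE$ is almost injective. This gives almost faithfulness.

The last assertion follows from \eqref{etale}, since $A_j[1/ph]$ is finite \'etale over $A[1/ph]$.
\end{proof}

\begin{proof}[Proof of the Main Theorem (3)]
Suppose that $\eta$ is almost zero, and let $s\in\Z[1/p]$ be positive. For large $i$ we have $s\in p^{-i}\Z$ and $p^s\eta=0$ in $\Tor_q^A(\wt R_i,E)$. So $\eta$ is the boundary of a class in $\Tor_{q+1}^A(\wt R_i/p^s,E)$. Free $A_i/p^s$-modules have projective dimension one over $A$, and $q+1\ge2$. By Proposition \ref{factor}, $\varpi J\psi^m$ with $m=\lceil sp^b/L\rceil$ kills this class at level $j$, hence kills $\eta$. Therefore $\limsup j\varepsilon_j(\eta)\le5sv(h)$ for every $s$.

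Suppose that $\eta$ is not almost zero. The upper bound is (1). Let $\fa$ be the annihilator of $\eta$ in the perfectoid ring $B=\wh{\wt R}_\infty$. Lemma \ref{detect} gives a point $y$ of $R_\infty$ with $v_y(\fb)>0$, and $y$ extends to $B$. The map $S_\infty/p^N\to B/p^N$ is almost surjective by \cite[Main Theorem (1)]{IS}, so $v_y(\fa)\ge v_y(\fb)>0$.

Take $i$ large and apply Construction \ref{lower} to $O=\wt R_i$ and $\xi_l=x_l^{1/p^i}$, $1\le l\le n$. The surjection $O_{j-i}[1/p]\to R_j[1/p]$ has a source that is free of rank $p^{n(j-i)}$ over $R_i[1/p]$. By independence its target has the same rank, so it is an isomorphism. Thus $\wt O_{j-i}=\wt R_j$, and Proposition \ref{bound} gives the lower bound.
\end{proof}

The ring in the next proof is a mixed characteristic version of the modular invariant rings of \cite{FG}, and the Koszul computation follows Kemper \cite{Ke}.

\begin{proof}[Proof of the Main Theorem (4)]
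Let $\Lambda=\Z_p[[u_{a,l}\mid a\in\Z/p,\ l=2,3,4]]$. Let $G=\langle\gamma\rangle$ act by $\gamma u_{a,l}=u_{a+1,l}$, and put $R=\Lambda^G$. The class group of $R$ embeds in $H^1(G,\Lambda^\times)$ \cite[\S16]{Fo}, and $\Lambda^\times=\Z_p^\times\times(1+(u))$. We have $H^1(G,\Z_p^\times)=0$ because $p$ is odd. The group $1+(u)$ is complete for a filtration whose quotients are permutation lattices, so its $H^1$ vanishes too. Hence $R$ is factorial.

Let $x_2,\dots,x_d$, where $d=3p+1$, be the elementary symmetric functions of the three blocks of variables, with $x_l=\sum_au_{a,l}$ for $l=2,3,4$. Put $z_l=-\sum_{a=0}^{p-1}au_{a,l}$, so that $(\gamma-1)z_l\equiv x_l\bmod p$. In the Koszul complex of $x_2,\dots,x_d$ on $\Lambda/p$ consider
\[
\zeta=z_2\,e_3\wedge e_4-z_3\,e_2\wedge e_4+z_4\,e_2\wedge e_3.
\]
Then $(\gamma-1)\zeta=\partial(e_2\wedge e_3\wedge e_4)$, so $\partial\zeta$ is invariant. Since $G$ permutes the monomials, $(\Lambda/p)^G=R/p$. Thus $\partial\zeta$ defines
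\[
\eta\in H_1(x_2,\dots,x_d;R/p)=\Tor_1^A(R,k).
\]

Let $\Lambda_\infty=\bigcup_j\Lambda[p^{1/p^j},u^{1/p^j}]$ and $B=(\Lambda_\infty^G)^\wedge$. Taking invariants again commutes with reduction modulo $p^{1/p}$ and modulo $p$. So Frobenius induces $B/p^{1/p}\cong B/p$, and $B$ is perfectoid. Let $y$ be the $G$-invariant point $u_{a,l}^{1/p^j}\mapsto p^{1/p^j}$.

Suppose that $g\in B$ kills $\eta$, say $g\,\partial\zeta=\partial\omega$ with $\omega$ invariant. The Koszul complex on $\Lambda_\infty/p$ is exact in positive degrees, so $g\zeta-\omega=\partial\omega'$ for some $\omega'$. Applying $\gamma-1$ shows that $g\,e_2\wedge e_3\wedge e_4-(\gamma-1)\omega'$ is a cycle, hence a boundary. Therefore
\[
g\in(\gamma-1)(\Lambda_\infty/p)+(x_2,\dots,x_d)(\Lambda_\infty/p),
\]
and $v_y(g)\ge1$. So $v_y(\fa)\ge1$, and Construction \ref{lower} applies with $O=R$.

Now choose any remaining generators and any roots. Write each $x_l$, $1\le l\le n$, as a unit times a product of members of a fixed list of pairwise non-associate primes. Let $\xi_1,\dots,\xi_m$ be these primes together with these $n$ units. Choose roots of the primes in $R^+$, and then roots of the units so that the factorizations hold for the given $x_l^{1/p^j}$. This defines $\pr\colon\wt O_j\to R^+$, whose image contains $R_j$.

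The ring $O_j[1/p]$ is finite free over $R[1/p]$. At a height one prime of $R[1/p]$ at most one $\xi_l$ is a nonunit, and that one is a uniformizer. So $O_j[1/p]$ is normal by Serre's criterion. Hence $\wt O_j$ is a product of normal domains, and $\pr$ identifies one factor with a ring containing $R_j^{\nm}$. If $g\in T_j$ kills $\eta$, then so does $(g,0,\dots,0)\in\wt O_j$. Proposition \ref{bound} gives $v(g)\ge c/j$.
\end{proof}

\begin{proof}[Proof of the Main Theorem (5)]
Let $p^NE=0$.

\emph{Step 1.} We show that $\eta$ is $(p)^{1/p^\infty}$-almost zero over every $p$-torsion-free perfectoid $R$-algebra $B$ containing compatible roots of $p$. By Theorem \ref{andre} we may assume that $S\to B$ extends to $S_\infty$. If the claim fails, Lemma \ref{detect} gives a point $y$ of $S_\infty$ that kills $Q$ and has $v_y(\fb)>0$. Here $\fb\subseteq S_\infty$ is the annihilator of $\eta$ over $B$.

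As $R[1/p]$ is regular, $Q$ is generated at $\ker(y|_S)$ by $r$ elements $f_1,\dots,f_r\in Q$. By prime avoidance we can change them modulo $Q^2$ so that $t_1,\dots,t_d,f_1,\dots,f_r$ is a system of parameters. Choose $h'\in S$ with $h'Q\subseteq(f_1,\dots,f_r)$ and $y(h')\ne0$.

With the parameters \eqref{param}, let $U$ be the tube of the $f_l$. Let $\psi'\in S_j$ be given by Lemma \ref{approx} for $h'$ with accuracy $M+1$, and put $m=\lceil Np^b/L\rceil$. For large $j$ we have $M\ge L+N$. Let $f\in Q$. At each point of $U$, either $f$ has valuation at least $N$, or $h'$ has valuation at least $L$. In both cases $\psi'^mf$ has valuation at least $N$. By Lemma \ref{val} and Theorem \ref{LS}, the element $a=\varpi^{rM}\psi'^m$ satisfies $aQ\subseteq p^NU$.

So multiplication by $a$ from $R$ to $B/p^N$ factors through $U/p^N$, which is free over $A/p^N$ by Lemma \ref{tubeprop}. Thus $a\in\fb$. But $v_y(a)\to0$ as $j\to\infty$, a contradiction.

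\emph{Step 2.} We recall the Newton iteration of Elkik \cite{El}. By the Jacobian criterion, the map $Q/Q^2\to R^{n-1}$, $f\mapsto(\partial f/\partial t_l)_l$, is split injective after inverting $p$. So there are an integer $c\ge0$ and $q_2,\dots,q_n\in Q$ with
\[
p^cf\equiv\sum_lq_l\,\partial f/\partial t_l\mod Q^2\qquad(f\in Q).
\]
Fix $M=2c+N$. Let $\sigma$ be a map from $S$ to a $p$-complete $p$-torsion-free ring with $\sigma(Q)\subseteq(p^M)$. Its Taylor translate $t_l\mapsto\sigma(t_l)-p^{-c}\sigma(q_l)$ sends $Q$ into $(p^{2M-2c})$, and $2M-2c>M$. Iterating gives a map congruent to $\sigma$ modulo $p^N$ that factors through $R$.

\emph{Step 3.} Let $f_1,\dots,f_\nu$ now generate $Q$. Form their tube $U$ with this fixed $M$ and with $b=j-M-1$, for $j$ large. Let $D$ be the integral closure of $U_\infty=U\otimes_{S_j}S_\infty$ in $S_\infty[1/p]$. Then $Q\subseteq p^MD$. Theorem \ref{LS}, applied at each finite level, gives $\varpi^{\nu M}D\subseteq U_\infty$. The ring $\wh D$ is $\mathcal O^+$ of a rational subset of the affinoid perfectoid space of $\wh S_\infty$, so it is perfectoid \cite[Theorem 6.3]{Sch}.

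By Step 2, $\wh D$ has an $R$-algebra structure lifting the natural map $R\to D/p^N$. By Step 1, the map $R\xrightarrow{\varpi}D/p^N$ kills $\eta$. Since $S_\infty$ is free over $S_j$ on a basis containing $1$, there is a $U$-linear retraction $U_\infty\to U$. Composing with the $S_j$-linear map
\[
D\xrightarrow{\ \varpi^{\nu M}\ }U_\infty\longrightarrow U\longrightarrow C(R_j)\subseteq T_j
\]
shows that $\varpi^{\nu M+1}$ kills $\eta$ over $T_j$. So $C=(\nu M+1)p^{M+1}$ works.
\end{proof}

\begin{remark}\label{independent}
Suppose that each $x_l$ lies in a height one prime $\mathfrak p_l$ of $R^{\nm}$ containing none of $x_1,\dots,x_{l-1}$. Roots of the earlier generators give extensions unramified at $\mathfrak p_l$. So adjoining $x_l^{1/p^j}$ next has degree at least $p^j/\ord_{\mathfrak p_l}(x_l)$. Hence $[\Frac R_j:\Frac R]/p^{nj}$ is bounded below by a positive constant, and the generators are independent. By prime avoidance, every system of parameters beginning with $p$ extends to such a set of generators.
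\end{remark}

\begin{remark}\label{two}
For $p=2$ the ring in the proof of (4) is still normal, and $v_y(\fa)\ge1$ still holds. We can arrange $\ord_{\mathfrak p_l}(x_l)=1$ for all $l$ in Remark \ref{independent}: this is clear for the given parameters, and the other generators can be changed by elements of $\m^2\cap\mathfrak p_l$. Taking $\xi_l=x_l$, we get $\wt O_j=\wt R_j$. So $\varepsilon_j(\eta)\ge c/j$ for $T_j=\wt R_j$ and for $T_j=C(R_j)$.
\end{remark}

\begin{remark}\label{questions}
Let $p$ be odd and let $R,\eta,y$ be as in the proof of (4).

First, \cite{IS} asks whether $g$ can be found in $R_\infty$ rather than in its completion. Choose the generators so that $y(x_l)\ne0$ for all $l$, and extend $y|_R$ to a point $y'$ of $R^+$. Suppose that a nonzero $g\in R_i$ has compatible roots in $R_\infty$, and that $\wh T_\infty$ is $(pg)^{1/p^\infty}$-almost flat. Lemma \ref{translate}, used as in the proof of (4), gives $v_{y'}((pg)^{1/p^\mu})\ge1$ for all $\mu$. So $y'(g)=0$. On the other hand, the tower is unramified at the height one primes of $R_i^{\nm}$ not containing $x_1\cdots x_n$. The order of $g$ at such a prime is infinitely $p$-divisible, hence zero. So $g$ divides a power of $x_1\cdots x_n$ in $R_i^{\nm}$, and $y'(g)\ne0$. Hence $g$ and its roots cannot in general be taken in $R_\infty$.

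Second, \cite[Section 5]{IS} asks whether $R_\infty\to\wt R_\infty$ is $(p)^{1/p^\infty}$-almost surjective. Choose independent generators. Then $R_\infty$ is free over $R_i$ for large $i$, and $\eta$ is nonzero over $R_i$ by (4). So its annihilator in $R_\infty$ lies in $\m_{R_i}R_\infty$, on which $v$ is bounded below by a positive constant. If the map were almost surjective, that annihilator would contain all $p^{1/p^\mu}g_j$ with $j$ large, whose valuations are arbitrarily small. So the answer is no.
\end{remark}

Parts (3) and (5) leave the following case open.

\begin{question}\label{open}
Suppose that the generators are independent and that $\eta$ is $(p)^{1/p^\infty}$-almost zero over $\wt R_\infty$. Is $\varepsilon_j(\eta)=O(p^{-j})$ even when $R[1/p]$ is singular?
\end{question}

\end{document}
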